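\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\CN}{{\mathcal N}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\BD}{{\boldsymbol D}}
\newcommand{\BN}{{\mathbf N}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fz}{{\mathfrak z}_0}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\bigskip
\begin{center}
{\bf\Large $\CN=2$ Gauge Models with Arbitrary Matter\\ and\\[2pt]
Partial Supersymmetry Breaking}
\end{center}
\bigskip

\begin{abstract}
For any compact gauge group and any hypermultiplet representation, we show that
Fayet--Iliopoulos (FI) terms can break rigid $\CN=2$ supersymmetry to $\CN=1$
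if and only if there is a gauged $U(1)$ under which all fields are neutral.
This condition on the magnetic FI term is proved for a general local action with general
local supersymmetry transformations.
For every quiver and all values of the FI parameters, we determine all classical
$\CN=1$ vacua and their massless multiplets.
For generic parameters such vacua exist only if the ranks are proportional to a root of the quiver.
The affine $A_1$ model is shown to yield the Klebanov--Witten superpotential to all orders
exactly when the sum of its two gauge coupling functions is constant.
\end{abstract}

\newpage
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Extended supersymmetry brings four-dimensional gauge theories under unusually good control,
and much of our knowledge of $\CN=1$ dynamics comes from $\CN=2$ theories perturbed by a
superpotential \cite{SW,CKV}.
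One would like to know when such a perturbation breaks the second supersymmetry only spontaneously.

The algebra of supercharges suggests that this never happens, but the algebra of supercurrents
admits a constant term which invalidates the argument \cite{HP}.
Such a term is produced by electric and magnetic Fayet--Iliopoulos (FI) terms,
as was found for $U(1)$ in \cite{APT} and for $U(N)$ in \cite{FIS1,FIS3}.
For abelian vector multiplets without matter the conditions for partial breaking are by now
well understood \cite{FGP,ADFT,AJL}.

Charged matter has been the obstacle.
Partouche and Pioline \cite{PP} showed that the minimal coupling of a charged hypermultiplet is
incompatible with the magnetic FI term (see also \cite{IZ}).
They stressed that this does not prove the non-existence of some other deformation.
Itoyama, Maruyoshi and Sakaguchi \cite{IMS} then found that bi-fundamental hypermultiplets are
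allowed if the magnetic parameters of adjacent nodes are related.
They exhibited $\CN=1$ vacua on the Coulomb branch for aligned FI parameters.
The obstruction has since been discussed for the vector multiplet with a deformed Bianchi
identity \cite{ADJT}. Its dual version, the absence of monopoles for a $U(1)$ with an electric
FI term, was derived from the supercurrent multiplet in \cite{DS}.
These arguments start from a given form of the multiplets or of the supercurrent.

In this paper we remove that assumption and answer the question left open in \cite{PP}.
We prove that in a general local theory, with any number of derivatives and any local
transformation laws, a magnetic FI term can exist only for a generator under which no
fermion is charged.
The reason is that the commutator of two supersymmetries shifts the gauge field by a constant,
which would translate the mass shell of a charged particle.
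Conversely, one such generator suffices for partial breaking, whatever the gauge group and the
matter representation.

We then solve the vacuum equations of the quiver models on all branches, for an arbitrary
quiver and arbitrary FI parameters.
With $n$ nodes, the Coulomb vacua of \cite{IMS} turn out to require $n-1$ conditions on these
parameters. For generic parameters an $\CN=1$ vacuum exists only if the ranks are proportional
to a root, and for $n>1$ the hypermultiplets then condense.
Roots were first used in this way for ADE quivers with explicit breaking \cite{CKV}
(see \cite{AB} for D-term parameters).
For general quivers we rely on a theorem of Crawley-Boevey \cite{CB}.

It was proposed in \cite{IMS} that the affine $A_1$ model realizes the conifold theory of
Klebanov and Witten \cite{KW} when the two adjoint masses are opposite.
The effect of the higher terms in the adjoint fields was left open.
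We show that opposite masses are not enough, and we give the necessary and sufficient condition.

Our analysis is classical throughout. It does not concern the different mechanism in which the
Nambu--Goldstone fermion lies entirely in chiral or linear multiplets \cite{BG1,ADM,FKTU}.

The sections are arranged as follows.
Section 2 constructs the model for a general gauge group and matter content.
In section 3 we prove that its condition on the magnetic FI term cannot be relaxed.
Section 4 derives the scalar potential and the criterion for partial breaking.
The vacua of the quiver models are found in section 5, and the Klebanov--Witten theory is
treated in section 6.
The facts on quivers that we need are collected in the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\CN=2$ gauge model with arbitrary matter}

Let $G$ be a compact group whose Lie algebra $\fg$ is spanned by hermitian generators $t_a$,
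and let $\rho$ be a unitary representation of $G$.
In this section we show that a magnetic FI term can be introduced along any element of
\begin{equation}
\fz=\{X\in\fg\ |\ [X,\fg]=0,\ \rho(X)=0\}~. \label{z0}
\end{equation}

The vector multiplet consists of a scalar $\phi$, an $SU(2)$ doublet of fermions $\lambda^A$,
a gauge field $v_\mu$ and a real auxiliary triplet $\vec D$.
Its action $S_V$ is the imaginary part of the chiral superspace integral of $\CF(\CW)$,
where $\CW$ is the curvature superfield and $\CF$ is any $G$-invariant holomorphic function.
We work in the region where $g_{ab}=\Im\CF_{ab}$ is positive definite.
The hypermultiplet consists of scalars $Q^A=(q,\tilde q^\dagger)$ and fermions $\psi,\bar\kappa$,
all in the representation $\rho$. It has the standard minimally coupled action $S_q$ \cite{HS}.
We write $\phi Q^A$ for $\rho(\phi)Q^A$, and define
\begin{equation}
P=[\phi,\bar\phi]~,\qquad
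\vec J_a=Q^\dagger\vec\sigma\,\rho(t_a)Q~,\qquad
V_Q=\sum_A\big(|\phi Q^A|^2+|\bar\phi Q^A|^2\big)~,
\end{equation}
where the Pauli matrices $\vec\sigma$ act on the doublet index.
For any triplet we put $X_\pm=X_1\pm iX_2$, so that $J_{a-}=2\tilde q\rho(t_a)q$.

Component actions are given in \cite{FIS3,IMS}. We need only the bosonic terms without
derivatives, which in our normalization are
\begin{equation}
{\cal L}_0=\tfrac12\Im\big(\CF_{ab}\vec D^a\cdot\vec D^b\big)+\vec J_a\cdot\vec D^a
-\tfrac12 g_{ab}P^aP^b-V_Q~, \label{L0}
\end{equation}
and the variations of the fermions in a constant background,
\begin{equation}
\delta\lambda^a=i(\vec D^a\cdot\vec\sigma-P^a)\eta~,\qquad
\delta\psi\propto\epsilon_{AB}\eta^A\bar\phi Q^B~,\qquad
\delta\bar\kappa\propto\bar\eta_A\,\phi Q^A~. \label{susy}
\end{equation}
These are the $SU(2)$ covariant form of the usual D- and F-terms of the $\CN=1$ formulation
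with superpotential $\sqrt2\,\tilde q\phi q$.

\subsection*{electric and magnetic FI terms}

The electric FI term is $S_e=\int d^4x\,\vec e_a\cdot\vec D^a$, where the real constants
$\vec e_a$ vanish on $[\fg,\fg]$.
As in \cite{APT,FIS3,IMS}, the magnetic term is introduced by replacing $\vec D$,
in $\CW$ and in $\delta\lambda$, by
\begin{equation}
\vec\BD=\vec D+i\vec m~,\qquad m_1,m_2,m_3\in\fz~. \label{shift}
\end{equation}

Let us check the invariance. The replacement amounts to
$\hat\CW=\CW+\theta^A\theta^BM_{AB}$, with $M_{AB}$ constant and central.
Thus $\hat\CW$ is covariantly chiral, and the chiral integral of $\CF(\hat\CW)$ is invariant under
its supertranslations.
The supertranslation of the added term is a constant central shift of the $\theta$ component.
The central part of $\lambda$ enters the other components of $\CW$ only through derivatives,
so this shift is exactly the new term in $\delta\lambda$.
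Hence $S_V$ is invariant.
The term $S_e$ does not contain $\lambda$.
Finally, $S_q$ and the transformation of the hypermultiplet involve the vector multiplet only
through $\rho$, which annihilates the new term.
The total action therefore has $\CN=2$ supersymmetry.

For a connected quiver, $\fz$ is spanned by the identity of $\prod_IU(N_I)$, and (\ref{shift})
is the relation among the magnetic parameters found in \cite{IMS}.
For $U(N)$ with a fundamental hypermultiplet, $\fz=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The condition on the magnetic FI term}

We will now show that the restriction to $\fz$ is not an artifact of the construction.
Consider any theory of scalars, Weyl fermions and gauge fields of a compact group $G$.
Take a vacuum, that is, a solution of the field equations in which the scalars are constant
and the other fields vanish. We assume the following.
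\begin{enumerate}
\item[(i)] The action is Poincar\'e and gauge invariant. It is local, in the sense that each
order of its expansion about the vacuum contains finitely many derivatives.
\item[(ii)] It is invariant under Lorentz covariant transformations $\delta_\eta$, linear in constant
anticommuting spinors $\eta^A,\bar\eta_A$. These are local in the same sense and
have no explicit dependence on $x^\mu$.
\item[(iii)] A constant field $v_\mu=c_\mu X$ solves the linearized equations only if $X$ is
unbroken. For unbroken $X$, the kinetic matrix of the fermions of any given nonzero
charge has a determinant which is a non-constant polynomial in the momentum.
\end{enumerate}
Assumption (iii) says that the gauge bosons of broken generators are massive and that the
fermions propagate. It holds for every two-derivative action with positive kinetic terms.
We assume no multiplet structure and no closure of the algebra, and the vacuum need not be
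supersymmetric.

By Lorentz covariance, the part of $\delta_\eta v_\mu$ which is linear in the fluctuations and
free of derivatives has the form
\begin{equation}
\delta_\eta v^a_\mu=i\eta^A\sigma_\mu\bar\lambda^a_A-i\lambda^{aA}\sigma_\mu\bar\eta_A+\cdots~.
\label{dv}
\end{equation}
This defines the gauginos $\lambda^{aA}$. Write their variation in the vacuum as
\begin{equation}
\langle\delta_\eta\lambda^{aA}\rangle=\Lambda^{aA}{}_B\,\eta^B~,\qquad
\CM^a=\Lambda^a+\Lambda^{a\dagger}~.
\end{equation}
For (\ref{susy}) with the replacement (\ref{shift}) we have $\CM=-2\vec m\cdot\vec\sigma$.
So $\CM$ is the magnetic FI parameter, defined without reference to auxiliary fields.
The statement to be proved is the following.

\medskip
\noindent\emph{Under {\rm(i)--(iii)}, every entry $\CM^{aA}{}_B\,t_a$ is a complex linear
combination of unbroken generators under which all fermions are neutral.}
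\medskip

The commutator of two symmetries is again a symmetry. In the vacuum the variations of the bosons
vanish and those of the fermions are constant. Hence only the terms displayed in (\ref{dv})
contribute to the vacuum value of the commutator on $v_\mu$, and
\begin{equation}
\langle[\delta_{\eta_1},\delta_{\eta_2}]v^a_\mu\rangle
=-i\CM^{aA}{}_B\big(\eta_1^B\sigma_\mu\bar\eta_{2A}-\eta_2^B\sigma_\mu\bar\eta_{1A}\big)~.
\label{comm}
\end{equation}
Take $\eta^A_i=n^A\epsilon_i$ with any complex vector $n^A$, and let
$X=\bar n_A\CM^{aA}{}_Bn^Bt_a\in\fg$.
By polarization it is enough to prove that each such $X$ is unbroken and that all fermions are
neutral under it.

The coefficient of $\epsilon_1\bar\epsilon_2$ in the commutator is a Lorentz vector of bosonic
symmetries. It cannot shift a scalar or a fermion by a constant.
Thus for every constant vector $c_\mu$ there is a local symmetry $\Delta$, without explicit
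dependence on $x^\mu$, whose only field-independent term is
\begin{equation}
\Delta v_\mu=c_\mu X+\cdots~. \label{Delta}
\end{equation}
At first order in the fluctuations, invariance under $\Delta$ says that $c_\mu X$ solves the
linearized equations. By (iii), $X$ is unbroken.

Now subtract from $\Delta$ the gauge transformation with parameter $(c\cdot x)X$.
Since $X$ is unbroken, the difference has no field-independent term at all.
Its linear part is therefore a symmetry of the quadratic action.
Suppose that some fermion has charge $r\neq0$ under $X$.
Collect the spinor components of charge $r$ into a column $\chi$, and their conjugates into a
row $\bar\chi$. They enter the quadratic action as $\int\bar\chi K(\partial)\chi$.
The linear transformation is
\begin{equation}
\delta\chi=\big(L(\partial)-ir\,c\cdot x\big)\chi+\cdots~,\qquad
\delta\bar\chi=\bar\chi\big(L'(-\overleftarrow{\partial})+ir\,c\cdot x\big)+\cdots~,
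\end{equation}
where $L$ and $L'$ are matrices of polynomials with constant coefficients, which come from $\Delta$.
The omitted terms contain fields of other charges and do not contribute to the part of
the variation which is bilinear in $\bar\chi$ and $\chi$.
That part must vanish. Writing $k_\mu$ for $\partial_\mu$ and using
$[K,c\cdot x]=c_\mu\partial K/\partial k_\mu$, we obtain
\begin{equation}
ir\,c_\mu\frac{\partial K}{\partial k_\mu}=KL+L'K~.
\end{equation}
Multiplying by the adjugate of $K$ and taking the trace gives
\begin{equation}
ir\,c_\mu\frac{\partial}{\partial k_\mu}\det K=(\Tr L+\Tr L')\det K~. \label{det}
\end{equation}
The left hand side has lower degree than $\det K$ and is divisible by it, so it vanishes.
Since $c_\mu$ is arbitrary, $\det K$ is constant. This contradicts (iii) and completes the proof.

Two consequences follow.
First, suppose that the fermions include those of section 2, in the adjoint representation and
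in $\rho$. A generator under which they are all neutral belongs to $\fz$.
So no change of the action or of the transformation laws within (i)--(iii) can supply a magnetic
FI term outside $\fz$.
In particular there is none for the $U(1)$ theory with a charged hypermultiplet studied in \cite{PP},
or for $U(N)$ with fundamental matter.

Second, suppose that the vacuum preserves the supersymmetry $\eta^1$.
Then $\Lambda^A{}_1=0$, and hence $\CM^1{}_2=\Lambda^1{}_2$.
This is the shift of the $\CN=1$ gaugino $\lambda^1$ under the second supersymmetry.
We conclude that \emph{if the Nambu--Goldstone fermion of partial breaking has a gaugino component,
the corresponding generator is unbroken and no fermion is charged under it.}

For neutral matter the shift (\ref{Delta}) is a harmless gauge transformation.
This is the case for the Goldstone--Maxwell multiplet of \cite{BG2}, whose gauge field appears
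only through its field strength.
The non-linear QED of \cite{ADDT} does couple a charged hypermultiplet to that multiplet.
Its invariance relies on a four-form field which enters the action linearly, so it lies outside
our assumptions. The result above shows that this field cannot simply be dropped.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The scalar potential}

We return to the model of section 2 and find the conditions for a supersymmetric vacuum.
Eliminating $\vec D$ from (\ref{L0}), with the FI terms included, we obtain
\begin{align}
\vec\BD^a&=-g^{ab}\big(\vec e_b+\vec J_b+\bar\CF_{bc}\vec m^c\big)~, \label{D}\\
V&=\tfrac12\|\vec\BD\|^2+\tfrac12\|P\|^2+V_Q~, \label{V}
\end{align}
where the norm is that of $g_{ab}$.
Since $\CF_{ab}$ is symmetric and $\rho(\vec m)=0$, the real part of (\ref{D}) gives
\begin{equation}
g_{ab}\,\vec D^a\times\vec m^b=\vec m^a\times\vec e_a\equiv\vec C~.
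\end{equation}
This is the constant which appears in the supercurrent algebra of the models without matter
\cite{FGP,ADFT}. In any oriented frame we can now write
\begin{equation}
V=C_3+\tfrac12\|\BD_+\|^2+\tfrac12\|\BD_3\|^2+\tfrac12\|P\|^2+V_Q~. \label{BPS}
\end{equation}
Choosing the third axis along $\vec C$, we see that $V\geq|\vec C|$.

Suppose that a constant configuration preserves some supersymmetry.
By an $SU(2)$ rotation we may take it to be $\eta^1$. Then (\ref{susy}) requires
\begin{equation}
\BD_3=P~,\qquad \BD_+=0~,\qquad \phi Q^1=\bar\phi Q^2=0~.
\end{equation}
The imaginary part of the first equation is $m_3=0$.
Contract its real part with $g_{ab}P^b$. Using (\ref{D}) and $\vec e_aP^a=0$, we find
\begin{equation}
\|P\|^2=-P^aJ_{a3}=-|\bar\phi Q^1|^2-|\phi Q^2|^2~,
\end{equation}
so that both sides vanish. The configuration thus preserves $\eta^1$ if and only if $m_3=0$ and
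\begin{gather}
[\phi,\bar\phi]=0~,\qquad \phi Q^A=\bar\phi Q^A=0~, \label{vac1}\\
J_{a3}+e_{a3}=0~,\qquad J_{a-}+e_{a-}+\CF_{ab}m^b_-=0~. \label{vac2}
\end{gather}
For $m_3=0$ the model is an $\CN=1$ gauge theory, as in \cite{APT,FIS1},
with FI parameter $e_{a3}$ and superpotential
\begin{equation}
W=\sqrt2\,\tilde q\phi q+\tfrac1{\sqrt2}\big(e_{a-}\phi^a+m_-^a\CF_a\big)~. \label{W}
\end{equation}

By (\ref{BPS}), a solution of (\ref{vac1}) and (\ref{vac2}) has $V=C_3$.
Since $V\geq|\vec C|$ everywhere, it is an absolute minimum and $C_3=|\vec C|$.
If $\vec m=0$, the equations are $SU(2)$ invariant and both supersymmetries are preserved.
If $\vec m\neq0$, then $V\geq\frac12\|\vec m\|^2>0$. Hence $\vec C\neq0$, and the third axis must
point along $\vec C$.
In this case exactly one supersymmetry is preserved. It is fixed by the FI parameters and is
the same on all branches.

Now let $\CF$ be regular, with positive metric, at $\phi=0$, and let $0\neq X\in\fz$. Put
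\begin{equation}
\vec m=(X,0,0)~,\qquad e_{a3}=0~,\qquad e_{a-}=-\CF_{ab}(0)X^b~.
\end{equation}
This $\vec e_a$ is $G$-invariant, hence allowed, and $\phi=Q=0$ solves the vacuum equations.
Together with section 3, this proves the criterion.

\medskip
\noindent\emph{For any $G$, any $\rho$ and any such prepotential, FI terms can be chosen to break
$\CN=2$ supersymmetry spontaneously to $\CN=1$ if and only if $\fz\neq0$.}
\medskip

When $\fz=0$, one additional abelian vector multiplet $s$ is enough, and the vacua can then be
prescribed. Let $w(\phi)$ be any invariant holomorphic function, and take
\begin{equation}
\CF=\CF_0(\phi)+\tfrac i2s^2+\tfrac{\alpha}6s^3+\tfrac1m\,s\,w(\phi)~,\qquad
m^s_-=m>0~,\qquad e_{s-}=-im~,
\end{equation}
with $\alpha\neq0$ and all other FI parameters zero. Then
$W=\sqrt2\,\tilde q\phi q+(w+\frac12m\alpha s^2)/\sqrt2$.
The vacua have $s=0$ and are those of the original theory explicitly perturbed by $w/\sqrt2$.
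At $s=0$ and large $m$, the metric is positive on any given compact set on which that of
$\CF_0$ is positive.
This covers $SU(N)$ with fundamental matter. A related limit of the pure $U(N)$ model was
studied in \cite{Fuj}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vacua of the quiver models}

In this section we solve (\ref{vac1}) and (\ref{vac2}) for an arbitrary finite connected quiver.
Loops and multiple arrows are allowed.
The gauge group is $\prod_IU(N_I)$ with $N_I\geq1$, and we write $\BN=(N_I)$.
An arrow $h:I\to J$ carries $q_h:\bC^{N_I}\to\bC^{N_J}$ and $\tilde q_h:\bC^{N_J}\to\bC^{N_I}$.
We regard these as operators on $\bigoplus_I\bC^{N_I}$, and let $y$ run over all $q_h$ and
$\tilde q_h$. The $\vec J_I$ are then the diagonal blocks of
\begin{equation}
J_-=2\sum_h[q_h,\tilde q_h]~,\qquad J_3=\sum_y[y,y^\dagger]~. \label{J}
\end{equation}

We take $\CF=\sum_I\Tr f_I(\phi_I)$. The gauge coupling functions $\tau_I=f_I''$ are
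holomorphic, with $\Im\tau_I>0$, on a convex open set $\Omega\subset\bC$.
At $\phi_I={\rm diag}(x_i)$ with $x_i\in\Omega$, the squared norm of a hermitian matrix $X$ is
\begin{equation}
\sum_{i,j}|X_{ij}|^2\int_0^1ds\,\Im\tau_I\big(sx_i+(1-s)x_j\big)~.
\end{equation}
So the metric is positive, in the broken directions as well, at every solution of (\ref{vac1})
with eigenvalues in $\Omega$.

The magnetic parameter is a triplet $\vec m\neq0$ times the identity, and the electric term is
$\sum_I\vec e_I\cdot\Tr\vec D_I$. Thus $\vec C=\vec m\times\vec E$ with $\vec E=\sum_IN_I\vec e_I$.
If $\vec C=0$ there is no supersymmetric vacuum.
Otherwise we take the third axis along $\vec C$ and $\vec m=(m,0,0)$ with $m>0$, and define
\begin{equation}
\zeta_I=e_{I3}~,\qquad \tau_I^0=-e_{I-}/m~.
\end{equation}
These satisfy
\begin{equation}
\sum_IN_I\zeta_I=0~,\qquad
\sum_IN_I\tau^0_I=\frac{-\vec m\cdot\vec E+i|\vec m\times\vec E|}{m^2}~. \label{sums}
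\end{equation}

By (\ref{vac1}), $\phi$ is normal and commutes with every $y$ and $y^\dagger$.
A vacuum is therefore an orthogonal direct sum of \emph{blocks}.
On a block, $\phi$ is a number $x\in\Omega$, and no proper nonzero subspace of the form
$\bigoplus_IV_I$ is invariant under all $y$ and $y^\dagger$.
The blocks are unique up to order and unitary equivalence.
On each block (\ref{vac2}) becomes
\begin{equation}
\vec J_I=-\vec\xi_I(x)~,\qquad
\xi_{I3}=\zeta_I~,\qquad \xi_{I-}(x)=m\big(\tau_I(x)-\tau_I^0\big)~. \label{block}
\end{equation}
Conversely, any direct sum of solutions of (\ref{block}) with total ranks $\BN$ is a vacuum.

These are the equations of a hyperk\"ahler quotient, and they are solved in the appendix.
For vectors of ranks $\alpha=(\alpha_I)$ and $\beta=(\beta_I)$, let
\begin{equation}
(\alpha,\beta)=2\sum_I\alpha_I\beta_I-\sum_{h:I\to J}(\alpha_I\beta_J+\alpha_J\beta_I)~,\qquad
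p(\beta)=1-\tfrac12(\beta,\beta)~. \label{form}
\end{equation}
Let $R_x$ be the set of positive roots $\beta$ of the quiver which obey
\begin{equation}
\sum_I\beta_I\zeta_I=0~,\qquad \sum_I\beta_I\big(\tau_I(x)-\tau^0_I\big)=0~. \label{root}
\end{equation}
Let $\Sigma_x$ consist of those $\beta\in R_x$ for which $p(\beta)>\sum_ip(\beta^{(i)})$ whenever
$\beta$ is a sum of two or more elements $\beta^{(i)}\in R_x$.
Blocks of ranks $\beta$ exist at $x$ precisely when $\beta\in\Sigma_x$.
Up to gauge transformations they form a connected hyperk\"ahler manifold $Y_x(\beta)$ of real
dimension $4p(\beta)$.
By induction on the ranks, every element of $R_x$ is a sum of elements of $\Sigma_x$.
We arrive at the following description.

\medskip
\noindent\emph{The $\CN=1$ vacua, modulo gauge transformations, are in one-to-one correspondence
with the unordered collections of triples $(x_k,\beta_k,z_k)$, repetitions allowed, with
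$x_k\in\Omega$, $\beta_k\in\Sigma_{x_k}$, $z_k\in Y_{x_k}(\beta_k)$ and $\sum_k\beta_k=\BN$.
In particular, such a vacuum exists if and only if $\BN$ is a sum of positive roots each of which
solves {\rm(\ref{root})} for some $x\in\Omega$.}
\medskip

On the Coulomb branch, $Q=0$, every block sits at a single node, so all $\zeta_I$ must vanish.
This is the case treated in \cite{IMS}.
For $n$ nodes it imposes $n-1$ conditions, and it cannot be reached by an $SU(2)$ rotation.

Let us turn to generic parameters. The first condition in (\ref{root}) says that
$\vec m$, $\vec E$ and $\sum_I\beta_I\vec e_I$ are coplanar.
Only finitely many $\beta\leq\BN$ occur. Hence, off finitely many hypersurfaces in the
space of FI parameters, the condition forces $\beta$ to be proportional to $\BN$.
Let $\BN_0$ be $\BN$ divided by the greatest common divisor of its entries.
If a multiple of $\BN_0$ is a root, so is $\BN_0$ (see the appendix). Therefore:

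\medskip
\noindent\emph{For generic FI parameters, an $\CN=1$ vacuum exists if and only if $\BN_0$ is a
root and $\sum_IN_I\tau_I(x)$ takes the value {\rm(\ref{sums})} somewhere in $\Omega$.
Otherwise no supersymmetric vacuum exists.}
\medskip

If $\sum_IN_I\tau_I$ is not constant, the second condition holds on a nonempty open set of
parameters. Partial breaking then needs no tuning exactly when $\BN_0$ is a root.
For example, the $A_2$ quiver with ranks $(2,1)$ generically has no supersymmetric vacuum.
For an affine ADE quiver with $\BN=N\delta$, where $\delta$ is the minimal imaginary root,
we have $p(k\delta)=1$ for all $k\geq1$, so every block has ranks $\delta$.
A vacuum is then a set of $N$ points on a disjoint union of ALE spaces \cite{Kron},
one for each solution $x$.

\subsection{Mass spectrum}

Consider a vacuum made of $n_k$ copies of pairwise inequivalent blocks $(x_k,\beta_k,z_k)$.
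By Schur's lemma the massless vector multiplets are those of $\prod_kU(n_k)$.
We show that the number of massless chiral multiplets in the representation
$({\bf n}_k,\bar{\bf n}_l)$ is
\begin{equation}
\begin{cases}
0 & x_k\neq x_l~,\\
-(\beta_k,\beta_l) & x_k=x_l~,\ k\neq l~,\\
2p(\beta_k)+\varepsilon_k & k=l~.
\end{cases} \label{massless}
\end{equation}
Here $\varepsilon_k=1$ if $\sum_I\beta_{kI}\tau_I'(x_k)=0$, and $\varepsilon_k=0$ otherwise.

The massless chiral multiplets are the solutions of the linearized F-term equations of (\ref{W}),
modulo complexified gauge transformations.
Take the fluctuations which map one copy of block $l$ to one copy of block $k$.
The equations $[\phi,y]=0$ give
\begin{equation}
[\delta\phi,y]+(x_k-x_l)\,\delta y=0~.
\end{equation}
If $x_k\neq x_l$, a gauge transformation removes $\delta\phi$, and then $\delta y=0$.

If $x_k=x_l=x$, define $d_0X=([X,y])_y$ and $d_1\delta y=\delta J_-$.
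The equations are
\begin{equation}
d_0\,\delta\phi=0~,\qquad (d_1\delta y)_I+m\tau_I'(x)\,\delta\phi_I=0~. \label{lin}
\end{equation}
The gauge transformations form the image of $d_0$, and $d_1d_0=0$ by (\ref{block}).
To find the kernel of $d_0$, note that
\begin{equation}
\sum_y\big(\|[X,y]\|^2-\|[X^\dagger,y]\|^2\big)=\Tr J_3[X^\dagger,X]=0~,
\end{equation}
because $J_3$ is a multiple of the identity on each node.
So an element of the kernel also commutes with all $y^\dagger$, and the kernel has dimension
$\delta_{kl}$ by Schur's lemma.
Up to a factor, $d_1$ is the transpose of $d_0$ with $k$ and $l$ exchanged.
Its cokernel thus also has dimension $\delta_{kl}$, and for $k=l$ it is detected by the total trace.
Counting dimensions as for preprojective algebras, we get
\begin{equation}
\dim\big(\ker d_1/\,{\rm im}\,d_0\big)=2\delta_{kl}-(\beta_k,\beta_l)~.
\end{equation}
The only other candidate is $\delta\phi\propto1$ for $k=l$.
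It extends to a solution of (\ref{lin}) exactly when $\sum_I\beta_{kI}\tau'_I(x)=0$.
This proves (\ref{massless}).

\subsection{Nambu--Goldstone fermion}

In every vacuum, $\BD_+=0$ implies $D_-=im_-$, and hence $\BD_-=2im_-$.
From (\ref{susy}) and (\ref{vac1}) we find
\begin{equation}
\langle\delta\lambda^{1}\rangle=-2m_-\,\eta^2~,\qquad
\langle\delta\lambda^{2}\rangle=\langle\delta\psi\rangle=\langle\delta\bar\kappa\rangle=0~.
\end{equation}
The Nambu--Goldstone fermion is thus the gaugino of the overall $U(1)$, on the Higgs and mixed
branches as well as on the Coulomb branch.
It is massless, since no field is charged under this $U(1)$ and its vector multiplet is never
Higgsed. This is the situation required by section 3.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An exact realization of the Klebanov--Witten superpotential}

We now specialize to the affine $A_1$ quiver with gauge group $U(N)^2$.
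Direct both arrows from node 2 to node 1, and put $A_j=q_j$, $B_1=\tilde q_1$, $B_2=-\tilde q_2$.
The superpotential (\ref{W}) becomes
\begin{gather}
W/\sqrt2=\Tr\big[\Phi_1Z_1-\Phi_2Z_2+w_1(\Phi_1)+w_2(\Phi_2)\big]~,\qquad
w_I'=\tfrac m2(\tau_I-\tau_I^0)~,\\
Z_1=A_1B_1-A_2B_2~,\qquad Z_2=B_1A_1-B_2A_2~.
\end{gather}
Following \cite{IMS}, take $\zeta_I=0$ and a vacuum $\Phi_1=\Phi_2=x_0$, $A_j=B_j=0$,
with $w'_I(x_0)=0$ and $w_I''(x_0)\neq0$.
Since $\Tr Z_1=\Tr Z_2$, we may shift $x_0$ to zero.

The adjoint fields are massive, and we eliminate them without truncation.
Let $u_1$ and $u_2$ be the local inverses of $-w_1'$ and $w_2'$, and let $U_I'=u_I$ with $U_I(0)=0$.
Then $\Phi_I=u_I(Z_I)$, and up to a constant
\begin{equation}
W_{\rm eff}/\sqrt2=\Tr U_1(Z_1)-\Tr U_2(Z_2)~. \label{Weff}
\end{equation}
Note that $U_1=U_2$ if and only if $\tau_1+\tau_2$ is constant.
The condition of opposite masses in \cite{IMS} is only $\tau_1'(x_0)+\tau_2'(x_0)=0$.
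We will prove the following.

\medskip
\noindent\emph{A gauge covariant holomorphic change of variables near the origin brings
$W_{\rm eff}$ to a multiple of}
\begin{equation}
W_{KW}=\Tr(A_1B_1A_2B_2-B_1A_1B_2A_2)
\end{equation}
\emph{if and only if $\tau_1+\tau_2$ is constant.}
\medskip

Suppose first that such a change of variables exists.
The locus where all $A_j$ and $B_j$ are diagonal is the fixed set of the maximal torus of the
diagonal $U(N)$, so it is preserved.
On this locus $W_{KW}=0$, while (\ref{Weff}) equals $\sum_i(U_1-U_2)\big((Z_1)_{ii}\big)$.
Hence $U_1=U_2$.

For the converse we use Moser's method \cite{Moser}.
Write $U_1(z)=U_2(z)=\frac c2z^2+z\,b(z)$, where $c\neq0$ and $b=O(z^2)$. For $0\leq s\leq1$ put
\begin{equation}
U^s(z)=\tfrac c2z^2+s\,z\,b(z)~,\qquad W_s=\Tr U^s(Z_1)-\Tr U^s(Z_2)~.
\end{equation}
Then $W_0=-c\,W_{KW}$ and $W_1=W_{\rm eff}/\sqrt2$.
Let $u^s$ be the derivative of $U^s$ in $z$, and define the commuting operators
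${\sf R}B=BZ_1$ and ${\sf L}B=Z_2B$. With $\epsilon_1=1$ and $\epsilon_2=-1$,
the variations of $W_s$ with respect to $B_j$ and $s$ are
\begin{align}
\delta_BW_s&=\sum_j\epsilon_j\Tr A_j\big(u^s({\sf R})-u^s({\sf L})\big)\delta B_j~,\label{dB}\\
\partial_sW_s&=\sum_j\epsilon_j\Tr A_j\big(b({\sf R})-b({\sf L})\big)B_j~.\label{ds}
\end{align}
Consider
\begin{equation}
r_s(z,z')=\frac{b(z)-b(z')}{u^s(z)-u^s(z')}~.
\end{equation}
After the factor $z-z'$ is cancelled, the denominator equals $c$ at the origin and the numerator
vanishes there. So $r_s$ is holomorphic near the origin, uniformly in $s$, and $r_s(0,0)=0$.
Keeping $A_j$ fixed, we solve
\begin{equation}
\frac{dB_j}{ds}=-r_s({\sf R},{\sf L})B_j~.
\end{equation}
The right hand side is holomorphic, gauge covariant and at least cubic in the fields.
The flow therefore exists for $0\leq s\leq1$ near the origin, and is an invertible covariant change
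of variables. By (\ref{dB}) and (\ref{ds}), $W_s(A,B(s))$ does not depend on $s$.
Thus $W_1(A,B(1))=-c\,W_{KW}(A,B(0))$, as claimed.

The difference between the two cases is visible in the vacua.
For $N=1$, the invariants $z_{ij}=A_iB_j$ obey $\det z=0$ and $z_{11}-z_{22}=-w_1'(x)=w_2'(x)$.
If $\tau_1+\tau_2$ is constant, the last equality is an identity and $x$ is determined by $z$.
The vacua near the origin then form the conifold.
If it is not constant, $x=x_0$ is an isolated solution, and only the surface $z_{11}=z_{22}$,
which is $\bC^2/\bZ_2$, survives. This is so even when the two masses are opposite.

For explicit breaking, the condition $w_1+w_2={\rm const}$ is known from the geometric engineering
of threefolds \cite{CKV}, and the higher terms in $w_I$ were discussed as deformations
of the conifold in \cite{DV}.
The argument above shows that, near a vacuum with massive adjoint fields, these terms can be
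removed from the classical superpotential altogether.
It does not remove them from the K\"ahler potential or from the gauge kinetic functions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section*{Appendix}
\section{Roots and Representations of Quivers}

The Weyl group of a quiver is generated by the reflections, with respect to the form (\ref{form}),
in the unit vectors of the nodes without loops.
The real roots are the images of these unit vectors.
The positive imaginary roots are the images of the nonzero vectors $\beta\geq0$ which have
connected support and non-positive product with every unit vector \cite{Kac}.
Real roots are indivisible, and the conditions on imaginary roots are invariant under positive
rescaling.
Hence an integer vector $\beta\geq0$ is a root whenever one of its positive multiples is.

Call the operators $y$ of ranks $\beta$ \emph{simple} if they leave no proper nonzero subspace
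$\bigoplus_IV_I$ invariant. We use Theorem 1.2 of \cite{CB}, which reads as follows.
For complex numbers $\ell_I$, the equations $J_{I-}=\ell_I$ have a simple solution of ranks $\beta$
if and only if $\beta$ is a positive root, $\beta\cdot\ell=0$, and
$p(\beta)>\sum_ip(\beta^{(i)})$ for every decomposition of $\beta$ into two or more positive
roots with $\beta^{(i)}\cdot\ell=0$.
In that case the solutions form an irreducible variety of dimension $\sum_I\beta_I^2-1+2p(\beta)$.

The passage to the triplet equations $\vec J_I=-\vec\xi_I$ is standard \cite{King,Nak},
and we recall it. An $SU(2)$ rotation of $(q,\tilde q^\dagger)$ rotates $\vec J$ and maps blocks
to blocks. Choose the third axis so that it is parallel to none of the finitely many nonzero vectors
$\gamma\cdot\vec\xi$ with $0\leq\gamma\leq\beta$. Then
\begin{equation}
\gamma\cdot\xi_-=0\quad\Longrightarrow\quad\gamma\cdot\xi_3=0~. \label{generic}
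\end{equation}

In this frame a block is simple.
Indeed, let $\pi$ be the orthogonal projector onto an invariant subspace of ranks $\gamma$.
Then $\Tr\pi J_-=0$ by (\ref{J}), so $\gamma\cdot\xi_-=0$. By (\ref{generic}),
\begin{equation}
0=\Tr\pi J_3=\sum_y\|\pi y(1-\pi)\|^2~.
\end{equation}
The subspace is thus invariant under all $y^\dagger$ as well, and so it is zero or the whole space.

Conversely, take a simple solution of $J_-=-\xi_-$. On the complexified gauge group consider
\begin{equation}
F(g)=\sum_y\|gyg^{-1}\|^2+\sum_I\xi_{I3}\log\det g_I^\dagger g_I~.
\end{equation}
It is invariant under left multiplication by unitary elements, and under overall scalars since
$\beta\cdot\xi_3=0$. Its critical points are the solutions of $J_3=-\xi_3$.
Along $e^{sX}g$, with $X$ hermitian, $F$ is a linear function of $s$ plus a sum of exponentials with
non-negative coefficients.
If $X$ is not a scalar, its lowest eigenspace is not invariant, so a growing exponential occurs.
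Hence $F$ is strictly convex and tends to $+\infty$ along every such ray.
It therefore has a unique critical point up to unitary elements and scalars.

The blocks modulo gauge transformations thus correspond one-to-one to the simple solutions modulo
complexified gauge transformations.
By (\ref{generic}) and the theorem quoted above, they exist exactly for $\beta\in\Sigma_x$.
The gauge group modulo overall scalars acts freely on them, so the quotient is a hyperk\"ahler
manifold. It is connected and has complex dimension $2p(\beta)$, as used in section 5.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
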